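\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{notations}{Notations}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[A Torelli theorem for motives of quasiphantom categories]{A Torelli theorem for the motives of quasiphantom categories on some surfaces isogenous to a higher product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the surfaces $S=(C\times D)/G$ isogenous to a higher product with $p_g=q=0$ and $G=(\ZZ/2)^3$ or $(\ZZ/2)^4$. We prove that a very general one is determined among them, up to isomorphism, by the noncommutative motive of the quasiphantom category orthogonal to any exceptional sequence of maximal length. It is also determined by its integral Chow motive.
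\end{abstract}

\maketitle

\section*{Introduction}

A surface with $p_g=q=0$ has no periods, so its Hodge structure says nothing about its position in moduli. If its canonical class is ample, its derived category determines it. For many such surfaces the derived category is generated by an exceptional sequence and a quasiphantom category, that is, an admissible subcategory with zero Hochschild homology and finite Grothendieck group \cite{AO}, \cite{BBS}, \cite{GS}, \cite{Lee}. One would like to know how much of the surface the quasiphantom category remembers.

Alexeev and Orlov \cite{AO} found that the category generated by their exceptional sequence on a Burniat surface does not depend on the surface. Kuznetsov \cite{Ku} showed that, when the height of the sequence is large enough, the quasiphantom category has the same formal deformations as the whole derived category. Lee \cite{Lee} constructed exceptional sequences of maximal length on the surfaces isogenous to a higher product with $p_g=q=0$ and $G=(\ZZ/2)^3$ or $(\ZZ/2)^4$, which form families of dimensions $5$ and $4$. He found both phenomena on the second family, and the second phenomenon on the first.

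We study a much coarser object than the quasiphantom category, namely its noncommutative motive \cite{GO}, \cite{Tab}. This is the universal additive invariant, through which $K$-theory and Hochschild and cyclic homology factor. For Lee's categories the motive is a torsion object, and their Grothendieck groups and Hochschild homologies are the same along each family. Nevertheless the motive determines a very general surface exactly.

We call $S=(C\times D)/G$ \emph{generic} if the branch points of $C\to\PP^1$ and $D\to\PP^1$, after three on each line are normalized, are algebraically independent over $\QQ$. This excludes a countable union of hypersurfaces in the moduli space.

\begin{thm}\label{main}
Let $S$ and $S'$ be surfaces isogenous to a higher product of unmixed type with $p_g=q=0$, each with group $(\ZZ/2)^3$ or $(\ZZ/2)^4$. Let $\cA\subset D^b(S)$ and $\cA'\subset D^b(S')$ be the orthogonal complements of any exceptional sequences of maximal length. If $S$ is generic, the following are equivalent. \\
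(1) $S\cong S'$. \\
(2) The motives of $\cA$ and $\cA'$ are isomorphic. \\
(3) The motive of $\cA$ is a direct summand of the motive of $D^b(S')$. \\
(4) The integral Chow motives of $S$ and $S'$ are isomorphic. \\
(5) There are algebraic correspondences in both directions which induce isomorphisms between $\Pic(S)[2]$ and $\Pic(S')[2]$. \\
For arbitrary $S$, each of these conditions holds for at most countably many $S'$ up to isomorphism.
\end{thm}

There is no hypothesis on the exceptional objects, and no hypothesis of genericity on $S'$. In particular we get a categorical Torelli theorem which applies to all embeddings, and not only to equivalences.

\begin{cor}\label{cor}
Let $S,S',\cA$ be as above, with $S$ generic. Each of the following conditions implies $S\cong S'$. \\
(1) There is a fully faithful Fourier--Mukai functor $\cA\to D^b(S')$. \\
(2) $[S]=[S']$ in the Grothendieck ring $K_0(\mathrm{Var}_{\CC})[\mathbb{L}^{-1}]$. \\
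(3) $D^b(S)$ and $D^b(S')$ have the same class in the group generated by the dg enhancements of admissible subcategories on smooth projective varieties, with relations given by semiorthogonal decompositions as in \cite{BLL}.
\end{cor}

Torsion motives of surfaces were studied by Gorchinskiy and Orlov \cite{GO}, Kahn \cite{Ka}, and Sato and Yamazaki \cite{SY}. Benoist and Ottem \cite{BO} showed by degeneration that torsion classes on the product of a surface with a very general curve need not be algebraic; see also Colliot-Th\'el\`ene \cite{CT}, who uses an argument of Gabber. Our obstruction to the existence of correspondences is of this kind. The new point is that these obstructions, taken over all degenerations at once, reconstruct the surface. The last step of the reconstruction is related to the rigidity of algebraic dependence used by Evans and Hrushovski \cite{EH} and by Bogomolov and Tschinkel \cite{BT}.

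The proof goes as follows. To each valuation $v$ of the field $\CC$ we attach an inertia subgroup $I_v(S)$ of the dual of $\Pic(S)[2]$. Algebraic correspondences respect these subgroups, and they can be computed from the way the branch points collide at $v$. Hence condition (5) forces certain cross-ratios of $S$ and $S'$ to have the same poles, and so to be algebraically dependent in pairs. The identities among the cross-ratios then force them to be equal.

We do not know whether genericity can be dropped from Theorem \ref{main}. Our last step needs at least five branch points on each line, so it does not apply to $G=(\ZZ/3)^2$.

\begin{notations}
Varieties are defined over $\CC$ unless another field is named, and $\Qb\subset\CC$ is the field of algebraic numbers. Valuations are Krull valuations of any rank, written additively and trivial on $\Qb$. Subsets of a finite set are added by symmetric difference. We write $\dlog x=dx/x\in\Omega^1_{\CC/\QQ}$.
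\end{notations}

\section{Surfaces isogenous to a higher product}

In this section we describe the surfaces and their $2$-torsion line bundles. Let $G=(\ZZ/2)^r$. Let $(g_i)_{i\in A}$ and $(h_j)_{j\in B}$ be two finite systems of nonzero generators of $G$, each with sum zero, such that $g_i\ne h_j$ for all $i,j$. Choose distinct numbers $a_i\in\CC$ and distinct numbers $b_j\in\CC$. Let $C$ be the $G$-cover of the $s$-line with local monodromy $g_i$ at $a_i$, and let $D$ be the $G$-cover of the $t$-line with local monodromy $h_j$ at $b_j$. Then $G$ acts freely on $C\times D$, and $S=(C\times D)/G$ depends only on the projective equivalence classes of the labelled configurations $(a_i)$ and $(b_j)$.

\begin{thm}\label{class}\cite{BC}, \cite{BCF}, \cite{Sh}
The surfaces of Theorem \ref{main} are given by the following data. \\
(1) $G=(\ZZ/2)^3$, $A=\{0,0',1,2,3\}$, $B=\{1,1',2,2',3,3'\}$, and
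$$g_{0'}=g_0,\qquad g_1+g_2+g_3=0,\qquad h_i=h_{i'}=g_0+g_i.$$
Here $H_1(S,\ZZ)\cong(\ZZ/2)^4\oplus(\ZZ/4)^2$. \\
(2) $G=(\ZZ/2)^4$, $A=B=\ZZ/5$, and $h_i=g_i+g_{i+1}$. Here $H_1(S,\ZZ)\cong(\ZZ/4)^4$.
\end{thm}

In the notation of \cite[Sections 5 and 6]{Lee}, we have $(g_0,g_1,g_2,g_3)=(e_1,e_2,e_3,e_2+e_3)$ in the first case and $(g_0,\dots,g_4)=(e,e_1,e_3,e_4,e_2)$ in the second.

By a \emph{relabelling} we mean a permutation of $A\sqcup B$ which preserves or exchanges $A$ and $B$, and which changes the local monodromies by an automorphism of $G$. It does not change the surface. Let $k(S)\subset\CC$ be the algebraic closure of the field generated by the cross-ratios of the $a_i$ and those of the $b_j$. Thus $S$ is generic if and only if $k(S)$ has transcendence degree $|A|+|B|-6$.

For $P\subset A$ and $Q\subset B$ put $g(P)=\sum_{i\in P}g_i$ and $h(Q)=\sum_{j\in Q}h_j$. Define
$$H=\{(P,Q): g(P)=h(Q)\}\,/\,\langle (A,\emptyset),(\emptyset,B)\rangle .$$
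For $\psi\in\Hom(G,\ZZ/2)$ put $I_\psi=\{i:\psi(g_i)=1\}$ and $J_\psi=\{j:\psi(h_j)=1\}$. The dual space $H^*$ consists of the pairs $\chi=(I,J)$ of subsets of $A$ and $B$ of even cardinality, modulo the pairs $(I_\psi,J_\psi)$. The pairing is $|I\cap P|+|J\cap Q|$ modulo $2$. Put
$$f_{I,J}=\prod_{i\in I}(s-a_i)\prod_{j\in J}(t-b_j),\qquad f_\psi=f_{I_\psi,J_\psi}.$$
The field $\CC(S)$ is obtained from $\CC(s,t)$ by adjoining the square roots of all $f_\psi$. We identify $\Pic(S)[2]=H^1(S,\ZZ/2)$ with the group of rational functions with even divisor, modulo squares.

\begin{lem}
The map $(I,J)\mapsto f_{I,J}$ is an isomorphism $H^*\to\Pic(S)[2]$.
\end{lem}
\begin{proof}
The divisor of $f_{I,J}$ is even on the \'etale cover $C\times D$, hence on $S$. The map is injective by Kummer theory. The dimension of $H^*$ is $|A|+|B|-2-r$, which is $6$ in the first case and $4$ in the second. By Theorem \ref{class} this is the dimension of $H^1(S,\ZZ/2)$.
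\end{proof}

\section{Motives of quasiphantom categories}

We recall the motives of \cite{GO}, \cite{Tab}. A morphism from the motive $U(X)$ of $D^b(X)$ to $U(X')$ is a class in $K_0(X\times X')$, and composition is convolution. The motive $U(\cA)$ of an admissible subcategory is the direct summand cut out by the kernel of the projection functor. A semiorthogonal decomposition gives a direct sum decomposition of motives.

For our surfaces $K_0(S)\cong\ZZ^2\oplus\Pic(S)$ has rank $4$ \cite[Lemma 1.6]{Lee}, and $L\mapsto[L]-[\mathcal{O}_S]$ identifies $\Pic(S)_{\rm tors}$ with $K_0(S)_{\rm tors}$. If $\cA$ is orthogonal to an exceptional sequence of length $4$, then $K_0(\cA)=K_0(S)_{\rm tors}$.

\begin{lem}\label{Kcorr}
For every $\kappa\in K_0(S\times S')$ there is a cycle $Z\in CH^2(S\times S')$ which induces the same map $\Pic(S')_{\rm tors}\to\Pic(S)_{\rm tors}$ as $\kappa$.
\end{lem}
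\begin{proof}
The group $K_0(S\times S')$ is generated by line bundles and by the derived direct images of $\mathcal{O}_W$ under maps $(p,p'):W\to S\times S'$, where $W$ is smooth and projective of dimension at most $2$. Since $q=0$, the line bundles are box products. They act through an Euler characteristic, so they kill torsion.

The class given by $W$ sends a torsion class $[L]-[\mathcal{O}]$ to the torsion class $p_*([p'^*L]-[\mathcal{O}_W])$. If $p$ is dominant, its first Chern class is $p_*p'^*c_1(L)$. Otherwise its first Chern class is zero, because $p'^*L$ and $\mathcal{O}_W$ have the same Euler characteristic on the generic fibre of $W\to p(W)$.
\end{proof}

\begin{prop}\label{easy}
For arbitrary $S$, the conditions of Theorem \ref{main} satisfy $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(5)$ and $(1)\Rightarrow(4)\Rightarrow(5)$. Each condition of Corollary \ref{cor} also implies (5).
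\end{prop}
\begin{proof}
If $S=S'$, we have an isomorphism $U(\cA)\oplus U({\rm pt})^4\cong U(\cA')\oplus U({\rm pt})^4$. Its component $U({\rm pt})^4\to U({\rm pt})^4$ is an integer matrix which compares two bases of $K_0(S)/{\rm torsion}$. It is invertible, so $U(\cA)\cong U(\cA')$.

Assume (3). There are morphisms $U(S)\to U(S')\to U(S)$ whose composite is the identity on $K_0(S)_{\rm tors}$. Both torsion groups have order $2^8$, so both morphisms are bijective on torsion. Lemma \ref{Kcorr} gives (5). The other implications among (1)--(5) are clear.

A functor as in Corollary \ref{cor}(1) has a Fourier--Mukai adjoint, so condition (3) of the theorem holds. In the other two cases of the corollary, the motives of $S$ and $S'$ become isomorphic after adding a common summand. These are Chow motives in case (2), by \cite{GiS}, and the motives $U$ in case (3). Consider the torsion subgroup of $H^2(-,\ZZ)$, respectively of topological $K^0$. This is an additive functor from motives to finite abelian groups, and its value on $S$ is $\Pic(S)_{\rm tors}$. Divide the category of motives by the kernel of this functor. The quotient has finite morphism groups, so its idempotent completion is a Krull--Schmidt category. There we can cancel the common summand, and (5) follows.
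\end{proof}

\section{Inertia subgroups}

Let $v$ be a valuation of $\CC$. Its value group is divisible.

\begin{defi}
A \emph{cluster} in $A$ at $v$ is a subset $\{i: v(a_i-a_{i_0})\ge\gamma\}$, where $i_0\in A$ and $\gamma\in v(\CC^*)\cup\{\infty\}$, or the complement of such a subset. We do not distinguish a cluster from its complement. It is \emph{proper} if it and its complement have at least two elements. Clusters in $B$ are defined in the same way.

An element $(P,Q)\in H$ is \emph{present} at $v$ if $P$ and $Q$ are clusters. The \emph{inertia subgroup} $I_v(S)\subset H$ is generated by the elements present at $v$.
\end{defi}

The empty set and the singletons are always clusters. The proper clusters in $A$ are the sets $P$ such that the centre of $v$ on $\overline{M}_{0,A}$ lies on the boundary divisor $\delta_P$; see \cite{Ke} for this space. A cross-ratio of $a_i,a_j,a_k,a_l$ which has its pole at $a_i=a_j$ has negative value at $v$ if and only if some cluster separates $\{i,j\}$ from $\{k,l\}$. Since $g_i\neq h_j$, we have $I_v(S)=0$ when there is no proper cluster. This happens in particular when $v$ is trivial on $k(S)$.

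Let $S^\circ\subset S$ be the open set where $s\ne a_i,\infty$ and $t\neq b_j,\infty$ for all $i,j$.

\begin{prop}\label{ram}
Let $\chi=(I,J)\in H^*$. \\
(1) Suppose that $\chi$ vanishes on $I_v(S)$. Then $w(f_{I,J}(x))\in 2w(L^*)$ for every field $L\supset\CC$, every extension $w$ of $v$ to $L$, and every $x\in S^\circ(L)$. \\
(2) Otherwise there is an extension $w$ of $v$ to $\CC(S)$ such that $w(f_{I,J})\notin 2w(\CC(S)^*)$.
\end{prop}
\begin{proof}
(1) Write $s,t\in L$ for the coordinates of $x$. Choose $i_0$ such that $\gamma=w(s-a_{i_0})$ is maximal. Then
$$w(s-a_i)=\min\{\gamma,v(a_i-a_{i_0})\}.$$
So there is a cluster $P$ such that $w(s-a_i)=\gamma$ for $i\in P$, and $w(s-a_i)\in v(\CC^*)$ for $i\notin P$. In the same way $t$ gives a cluster $Q$ and a value $\gamma'$. For all $I,J$ we get
\begin{equation}\label{val}
w(f_{I,J}(x))\equiv|I\cap P|\,\gamma+|J\cap Q|\,\gamma'\pmod{2w(L^*)}.
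\end{equation}
There is $\psi\in\Hom(G,\ZZ/2)$ with $\psi(g(P))=|I\cap P|$ and $\psi(h(Q))=|J\cap Q|$ modulo $2$. Indeed, the possible linear relations are $g(P)=0$, $h(Q)=0$ and $g(P)=h(Q)$. In these cases $(P,\emptyset)$, $(\emptyset,Q)$ and $(P,Q)$ respectively are present, so the prescribed values satisfy the same relation. Since $f_\psi(x)$ is a square in $L$, we may replace $(I,J)$ by $(I+I_\psi,J+J_\psi)$. Then both coefficients in \eqref{val} are even.

(2) Choose a present element $(P,Q)$ on which $\chi$ is nonzero. The valuation $v$ is nontrivial. After passing to complements, we can therefore write
$$P=\{i:v(a_i-a_{i_0})\ge\gamma\},\qquad Q=\{j:v(b_j-b_{j_0})\ge\gamma'\}$$
with $\gamma,\gamma'$ finite. Order $\Gamma=v(\CC^*)\oplus\ZZ\epsilon_1\oplus\ZZ\epsilon_2$ lexicographically, so that $\epsilon_1,\epsilon_2$ are positive and infinitesimal. Extend $v$ to the monomial valuation $w$ of $\CC(s,t)$ with
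$$w(s-a_{i_0})=\gamma-\epsilon_1,\qquad w(t-b_{j_0})=\gamma'-\epsilon_2.$$
The class of $w(f_{I,J})$ in $\Gamma/2\Gamma$ is $|I\cap P|\epsilon_1+|J\cap Q|\epsilon_2$, which is $\epsilon_1$ or $\epsilon_2$. Since $g(P)=h(Q)$, the class of each $w(f_\psi)$ is $0$ or $\epsilon_1+\epsilon_2$. The residue characteristic is zero, so adjoining the square root of a unit does not change the value group. Hence any extension of $w$ to $\CC(S)$ has values in $\Gamma+\frac12\ZZ(\epsilon_1+\epsilon_2)$. The value $w(f_{I,J})$ is not divisible by $2$ in this group.
\end{proof}

\begin{prop}\label{functor}
Suppose that $S,S'$ satisfy condition (5) of Theorem \ref{main}. Then they have the same group $G$, and there is an automorphism $\phi$ of $H$ such that
\begin{equation}\label{same}
\phi(I_v(S))=I_v(S')\qquad\text{for every valuation $v$ of $\CC$.}
\end{equation}
\end{prop}
\begin{proof}
The dimension of $\Pic(S)[2]$ determines $G$. Let $Z\in CH^2(S\times S')$ induce an isomorphism $Z^*:\Pic(S')[2]\to\Pic(S)[2]$, and let $\phi$ be its transpose. The generic fibre of $Z$ over $S$ is a zero-cycle on $S'_{\CC(S)}$. By the moving lemma it is rationally equivalent to a cycle $\sum n_kx_k$ supported in $S'^\circ$. Let $L_k$ be the residue field of $x_k$. If $\chi'\in\Pic(S')[2]$ is represented by the function $f'=f_{I,J}$ on $S'$, then $Z^*\chi'$ is represented by
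$$f=\prod_k N_{L_k/\CC(S)}\big(f'(x_k)\big)^{n_k}.$$

Suppose that $\chi'$ vanishes on $I_v(S')$, and let $w$ extend $v$ to $\CC(S)$. For $y\in L_k^*$ we have $w(N(y))=\sum d_{w'}w'(y)$. Here $w'$ runs over the extensions of $w$ to $L_k$, and the local degree $d_{w'}$ is a multiple of the ramification index. Hence Proposition \ref{ram}(1) gives $w(f)\in 2w(\CC(S)^*)$. By Proposition \ref{ram}(2), $Z^*\chi'$ vanishes on $I_v(S)$.

Thus $\phi(I_v(S))\subset I_v(S')$. The correspondence in the other direction gives $|I_v(S')|\le|I_v(S)|$, so we have equality.
\end{proof}

\section{Cross-ratios}

In this section we collect three lemmas which turn \eqref{same} into relations between branch points.

\begin{lem}\label{field}
Assume \eqref{same}. Let $x\in\CC$ be such that $v(x)<0$ implies $I_v(S)\ne0$. Then $x\in k(S')$.
\end{lem}
\begin{proof}
Otherwise there is a valuation $v$ of $\CC$ which is trivial on $k(S')$ and has $v(x)<0$. Then $I_v(S')=0$ and $I_v(S)\neq0$.
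\end{proof}

Let $M=\overline{M}_{0,A}\times\overline{M}_{0,B}$ over $\Qb$. A generic $S$ identifies the function field $F$ of $M$ with a subfield of $\CC$ whose algebraic closure is $k(S)$. We say that $v$ \emph{lies over} a prime divisor $\delta\subset M$ if it restricts to the valuation of $\delta$ on $F$. If $\delta=\delta_R$ is a boundary divisor, then $R$ is the only proper cluster of $S$ at $v$. For any other $\delta$ there is none.

\begin{lem}\label{integral}
Let $S$ be generic, and let $x\in F$ be obtained from a cross-ratio by a M\"obius transformation over $\Qb$. Let $x'\in k(S)$. Suppose that $v(x')\ge0$ whenever $v$ lies over a prime divisor which is not a pole of $x$. Then $x'$ is integral over $\Qb[x]$.
\end{lem}
\begin{proof}
The function $x$ is a morphism $M\to\PP^1$ with connected fibres, since it is a forgetful map. The hypothesis holds for all conjugates of $x'$ over $F$. So the coefficients of the minimal polynomial of $x'$ are regular on $x^{-1}(\mathbb{A}^1)$, and hence lie in $\Qb[x]$.
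\end{proof}

\begin{lem}\label{web}
Let $u_i,u_i'\in\CC$ $(i=1,2,3)$ be transcendental numbers with $u_1u_2u_3=u_1'u_2'u_3'=1$. Suppose that $u_1,u_2$ are algebraically independent and that each $u_i'$ is algebraic over $\Qb(u_i)$. Then there is $\rho\in\QQ^*$ such that $\dlog u_i'=\rho\dlog u_i$ for all $i$.
\end{lem}
\begin{proof}
We have $\dlog u_i'=\rho_i\dlog u_i$ with $\rho_i\ne0$ algebraic over $\Qb(u_i)$. The two product relations give
$$(\rho_1-\rho_3)\dlog u_1+(\rho_2-\rho_3)\dlog u_2=0.$$
So the $\rho_i$ have a common value $\rho$. It is algebraic over both $\Qb(u_1)$ and $\Qb(u_2)$, hence lies in $\Qb$. Taking residues at a zero of $u_1$ on the curve with function field $\Qb(u_1,u_1')$ shows that $\rho\in\QQ$.
\end{proof}

If $\rho=m/n$, the conclusion says that $(u_i')^n/u_i^m\in\Qb^*$.

\section{$G=(\ZZ/2)^3$ case}

We use the labels of Theorem \ref{class}(1). Throughout this section $\{i,j,k\}=\{1,2,3\}$. Define elements of $H$ by
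\begin{gather*}
\alpha=(\{0,0'\},\emptyset),\qquad \xi_i=(\emptyset,\{i,i'\}),\\
\beta_i=(\{i\},\{j,k\}),\qquad\theta=(\{0\},\{1,2,3\}).
\end{gather*}
They generate $H$, and the only relations are $\xi_1+\xi_2+\xi_3=0$ and $\beta_1+\beta_2+\beta_3=\alpha$. Put $W=\{0,\xi_1,\xi_2,\xi_3\}$.

Let $I(R)$ be the inertia subgroup when $R$ is the only proper cluster. The definition gives the following table, in which clusters are listed up to complement.

\begin{center}
\begin{tabular}{|c|c|} \hline
$R$ & $I(R)$ \\ \hline
$\{0,0'\}\subset A$ & $\langle\alpha\rangle$ \\ \hline
$\{0,i\}\subset A$ & $\langle\theta+\beta_i,\ \xi_i\rangle$ \\ \hline
$\{0',i\}\subset A$ & $\langle\theta+\beta_i+\alpha,\ \xi_i\rangle$ \\ \hline
$\{i,i'\}\subset B$ & $\langle\xi_i\rangle$ \\ \hline
$\{j,k\},\{j',k\},\{j,k'\},\{j',k'\}\subset B$ & $\langle\beta_i+w\rangle$, \ $w=0,\xi_j,\xi_k,\xi_i$ \\ \hline
$\{1,2,3\},\ \{i',j,k\}\subset B$ & $\langle\theta+w,\ \alpha\rangle$, \ $w=0,\xi_i$ \\ \hline
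all others & $0$ \\ \hline
\end{tabular}
\end{center}

We call $R$ \emph{visible} if $I(R)\ne0$. If neither $P$ nor $Q$ is visible, then $g(P)$ is one of $0,g_0,\dots,g_3$, and $h(Q)$ is one of $0,h_1,h_2,h_3$. The value $0$ occurs only for the empty cluster. Hence $I_v(S)\ne0$ if and only if there is a visible cluster $R$ at $v$, and then $I(R)\subset I_v(S)$.

Next we choose coordinates. Put $\lambda_i=(a_0-a_i)/(a_{0'}-a_i)$ and
$$u_1=\lambda_2/\lambda_3,\qquad u_2=\lambda_3/\lambda_1,\qquad u_3=\lambda_1/\lambda_2.$$
These cross-ratios determine the configuration $(a_i)$. Their poles are given by clusters of the form $\{0,j\}$ and $\{0',k\}$. They are congruent to $1$ when $\{0,0'\}$ is a cluster.

The quadratic polynomials $q_i=(t-b_i)(t-b_{i'})/(b_i-b_{i'})$ are unit vectors for the discriminant form, on which $PGL_2$ acts as $SO_3$. Let $c_i$ be the inner product of $q_j$ and $q_k$. Explicitly,
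$$c_i-1=-\frac{2(b_j-b_k)(b_{j'}-b_{k'})}{(b_j-b_{j'})(b_k-b_{k'})},\qquad
c_i+1=-\frac{2(b_j-b_{k'})(b_{j'}-b_{k})}{(b_j-b_{j'})(b_k-b_{k'})}.$$
So the poles of $1/(c_i\pm1)$ are given by clusters in the fifth and sixth rows of the table. The Gram determinant of the $q_i$ is
$$\Delta=1+2c_1c_2c_3-c_1^2-c_2^2-c_3^2.$$
If $\Delta\ne0$, the $c_i$ determine $(q_1,q_2,q_3)$ up to $O_3=SO_3\times\{\pm1\}$, and $-1$ acts as the relabelling $\tau=(11')(22')(33')$. Thus the function field of $\overline{M}_{0,B}$ is $\Qb(c_1,c_2,c_3,\sqrt\Delta)$, and $\tau$ changes the sign of $\sqrt\Delta$. We write $u_i',c_i',\Delta'$ for the corresponding numbers of $S'$.

\begin{lem}\label{mark3}
Assume \eqref{same}. Then $k(S)=k(S')$. If $S$ is generic, then $\phi$ is the identity after a relabelling of $S'$.
\end{lem}
\begin{proof}
Lemma \ref{field} applies to $u_i$ and $1/(c_i-1)$. The field $k(S)$ is algebraic over the field which they generate. This is clear when $\Delta\ne0$. It also holds when $\Delta=0$, since then $q_3$ lies in the nondegenerate plane spanned by $q_1,q_2$, and the Gram matrix still determines the configuration. So $k(S)\subset k(S')$, and equality follows by symmetry.

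Now let $S$ be generic. Then $S'$ is generic too, and $\phi$ permutes the subgroups which occur as inertia subgroups of a generic surface. Those of order $2$ are generated by the sixteen elements
$$\alpha,\qquad \xi_i,\qquad \beta_i+w\quad(w\in W).$$
Among these, $\alpha$ is not a sum of two others, $\xi_i$ is such a sum in seven ways, and $\beta_i+w$ in three ways. So $\phi$ fixes $\alpha$ and preserves $W$. After a relabelling by a permutation of $1,2,3$, it fixes each $\xi_i$.

The sixteen elements span the hyperplane $H_0$ of pairs with $|Q|$ even. Suppose that $(P,Q)\notin H_0$ is present. Then $g(P)=h(Q)$ is $g_0$ or some $h_i$. In the first case $Q$ is in the sixth row of the table, and in the second $P$ is in the second or third row. Hence the minimal inertia subgroups not contained in $H_0$ are the ten subgroups of order $4$ in the table, and $\phi$ permutes them.

Those which contain $\alpha$ show that $\phi(\theta)\in\theta+W+\langle\alpha\rangle$. After a relabelling by the transpositions $(00')$ and $(ii')$ we have $\phi(\theta)=\theta$. Those which contain $\xi_i$ now show that $\phi(\beta_i)\in\beta_i+\langle\xi_i,\alpha\rangle$. Since $\phi(\beta_i)$ is one of the sixteen elements, it equals $\beta_i+\epsilon_i\xi_i$ with $\epsilon_i\in\ZZ/2$. From $\beta_1+\beta_2+\beta_3=\alpha$ we get $\epsilon_1=\epsilon_2=\epsilon_3$. So $\phi$ is the identity or is induced by $\tau$.
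\end{proof}

\begin{thm}\label{three}
Let $G=(\ZZ/2)^3$, let $S$ be generic, and assume \eqref{same}. Then $S\cong S'$.
\end{thm}
\begin{proof}
By Lemma \ref{mark3} we may assume that $I_v(S)=I_v(S')$ for all $v$. The only proper inclusions among the nonzero entries of the table start from $\langle\alpha\rangle$ or $\langle\xi_i\rangle$. So for $v$ lying over a prime divisor $\delta$ we have the following. \\
(a) If $S'$ has a visible cluster $R\ne\{0,0'\},\{i,i'\}$ at $v$, then $\delta=\delta_R$. \\
(b) If $\delta=\delta_R$ and $I(R)$ has order $2$, then $R$ is a cluster of $S'$ at $v$.

By (a) and Lemma \ref{integral}, $u_i'$ is integral over $\Qb[u_i]$, and $1/(c_i'\pm1)$ is integral over $\Qb[1/(c_i\pm1)]$. The same holds with $S$ and $S'$ exchanged.

\emph{Step 1: $u_i'=u_i$.} By Lemma \ref{web} we have $(u_i')^n=\kappa_iu_i^m$, where $m,n$ are coprime, $n>0$ and $\kappa_i\in\Qb^*$. Since $\Qb(u_i)$ is algebraically closed in $F$, the conjugates of $u_i'$ over $F$ are all the $\zeta u_i'$ with $\zeta^n=1$. By (b), both $u_i$ and $u_i'$ are congruent to $1$ at every valuation over $\delta_{\{0,0'\}}$. So $\kappa_i=1$, and all the conjugates of $u_i'$ are congruent to $1$ at any one such valuation. Hence $n=1$. By symmetry $m=\pm1$, and integrality gives $m=1$.

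\emph{Step 2: comparison of $\Delta$ and $\Delta'$.} Let $T_i$ be the smooth projective curve over $\Qb$ with function field $\Qb(c_i,c_i')$. By integrality, the functions $c_i$ and $c_i'$ take the value $1$ at the same points of $T_i$. The same holds for the value $-1$. The field $\Omega$ generated over $\Qb$ by $u_1,u_2$ and all $c_i,c_i'$ is the function field of $\mathbb{A}^2\times T_1\times T_2\times T_3$.

We claim that $\sqrt{\Delta'}\in\Omega(\sqrt\Delta)$. If not, some automorphism $\sigma$ of $\CC$ fixes $\Omega(\sqrt\Delta)\supset F$ and changes the sign of $\sqrt{\Delta'}$. It acts on the six branch points of $S'$ as $\tau$, up to projective equivalence. Let $v$ lie over $\delta_{\{1,2\}}$, where $\{1,2\}\subset B$. Then $v\circ\sigma$ lies over the same divisor. By (b), $\{1,2\}$ is a cluster of $S'$ at $v\circ\sigma$. So $\{1',2'\}$ is a cluster of $S'$ at $v$, which contradicts (a).

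Therefore $\Delta'$ or $\Delta\Delta'$ is a square in the function field of $T_1\times T_2\times T_3$. Remove finitely many points from each $T_i$, so that $c_i$ and $c_i'$ become \'etale maps to $\mathbb{A}^1$. The cubic $\Delta=0$ in $\mathbb{A}^3$ is irreducible and dominates each coordinate plane. So the zero divisors of $\Delta$ and $\Delta'$ on the product of the open curves are reduced and nonempty. Hence $\Delta'$ is not a square, and the two divisors coincide.

\emph{Step 3: $c_i'=c_i$.} Take a complex point which is generic over $\Qb$ on a component of this common divisor, and let $\bar c_i,\bar c_i'$ be its coordinates. Then $\bar c_1,\bar c_2$ are algebraically independent, and $(\bar c_i,\bar c_i')$ is a generic point of $T_i$. The equations $\Delta=\Delta'=0$ allow us to write
$$2\bar c_i=w_i+w_i^{-1},\qquad 2\bar c_i'=w_i'+(w_i')^{-1},\qquad w_1w_2w_3=w_1'w_2'w_3'=1.$$
By Lemma \ref{web}, for each $i$ we have $w_i=z^n$ and $w_i'=\kappa z^m$. Here $z$ is transcendental, $\kappa\in\Qb^*$, and $m,n$ are coprime nonzero integers. The $z$-line maps onto $T_i$, so the equations $z^{2n}=1$ and $\kappa^2z^{2m}=1$ have the same solutions. Counting them gives $|m|=|n|=1$. At $z=1$ we have $c_i=1$, hence $c_i'=1$ and $\kappa=1$. Thus $c_i'=c_i$ on $T_i$.

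So the branch configurations of $S'$ are projectively equivalent to those of $S$, up to the relabelling $\tau$.
\end{proof}

\section{$G=(\ZZ/2)^4$ case}

We use the labels of Theorem \ref{class}(2), so indices lie in $\ZZ/5$. The dihedral symmetries of the $g_i$ give relabellings. So does the automorphism $g_i\mapsto h_{2i}$, which sends $h_i$ to $g_{2i+4}$ and exchanges the two curves.

The map $(P,Q)\mapsto g(P)$ identifies $H$ with $G$. The fifteen nonzero elements are
\begin{gather*}
g_i=(\{i\},\{i+1,i+3\}),\qquad h_i=(\{i,i+1\},\{i\}),\\
n_i=(\{i,i+2\},\{i,i+1\}).
\end{gather*}
Consider the cross-ratios
$$x_i=\frac{(a_{i+1}-a_{i+4})(a_{i+2}-a_{i+3})}{(a_{i+1}-a_{i+2})(a_{i+3}-a_{i+4})}.$$
Two consecutive ones determine the configuration $(a_i)$, and they satisfy
\begin{equation}\label{pentagon}
x_{i+2}\,x_{i+3}=1+x_i.
\end{equation}
We have $v(x_i)<0$ if and only if $h_{i+1}$ or $h_{i+3}$ is present at $v$.

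\begin{lem}\label{mark4}
Assume \eqref{same}. Then $k(S)=k(S')$. If $S$ is generic, then $\phi$ is the identity after a relabelling of $S'$.
\end{lem}
\begin{proof}
Lemma \ref{field} applies to the $x_i$ and, after exchanging the curves, to the corresponding cross-ratios of the $b_j$. So $k(S)\subset k(S')$, and equality follows by symmetry.

Let $S$, and hence $S'$, be generic. We determine the inertia subgroups of order $4$. Two distinct clusters with two elements in a set of five are disjoint. So two distinct nonzero elements which are both present form one of the pairs
$$\{g_i,h_j\},\quad\{g_i,g_{i+1}\},\quad\{h_i,h_{i+2}\},\quad\{n_i,g_{i+1}\},\quad\{n_i,h_{i+3}\}.$$
We have $g_i+g_{i+1}=h_i$, $h_i+h_{i+2}=g_{i+4}$ and $n_i=g_{i+1}+h_{i+3}$. Hence every inertia subgroup of order $4$ has the form $\langle g_i,h_j\rangle$. Each of these occurs, for a valuation centred at the generic point of $\delta_{\{j,j+1\}}\times\delta_{\{i+1,i+3\}}$. So $\phi$ permutes these subgroups.

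Each $n_i$ lies in exactly one of them, while each $g_i$ and each $h_i$ lies in four. So $\phi$ permutes the ten elements $g_i,h_i$. Join two of the ten by an edge if they lie in no common subgroup $\langle g_i,h_j\rangle$. The edges are $\{g_i,g_{i+2}\}$ and $\{h_i,h_{i+1}\}$, and they form two pentagons. After exchanging the curves if necessary, $\phi$ preserves the pentagon of the $g_i$. After a dihedral relabelling it fixes every $g_i$, and these generate $H$.
\end{proof}

\begin{thm}\label{four}
Let $G=(\ZZ/2)^4$, let $S$ be generic, and assume \eqref{same}. Then $S\cong S'$.
\end{thm}
\begin{proof}
By Lemma \ref{mark4} we may assume that $I_v(S)=I_v(S')$ for all $v$. Let $x_i'$ be the cross-ratios of $S'$. Suppose that $v$ lies over a prime divisor $\delta$ and that $v(x_i')<0$. Then $I_v(S)$ contains $h_{i+1}$ or $h_{i+3}$. Since $S$ has at most one proper cluster at $v$, at most one nonzero element is present for $S$. So $h_{i+1}$ or $h_{i+3}$ is present, and $\delta$ is a pole of $x_i$. By Lemma \ref{integral}, $x_i'$ is algebraic over $\Qb(x_i)$.

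Apply Lemma \ref{web} to each of the five relations \eqref{pentagon}. Consecutive relations have a common factor on the left, so we get the same $\rho\in\QQ^*$ for all of them. Thus
$$\frac{dx_i'}{x_i'}=\rho\,\frac{dx_i}{x_i},\qquad\frac{dx_i'}{1+x_i'}=\rho\,\frac{dx_i}{1+x_i}.$$
Comparing the two equations gives $x_i'/(1+x_i')=x_i/(1+x_i)$, that is, $x_i'=x_i$. So the first branch configurations of $S$ and $S'$ are projectively equivalent. The same argument with the curves exchanged applies to the second ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Proposition \ref{easy} it suffices to consider surfaces which satisfy condition (5). Proposition \ref{functor} shows that they belong to the same family and satisfy \eqref{same}. If $S$ is generic, then $S\cong S'$ by Theorems \ref{three} and \ref{four}. For arbitrary $S$ we have $k(S')=k(S)$ by Lemmas \ref{mark3} and \ref{mark4}. This field is countable, so there are only countably many possibilities for $S'$.
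\end{proof}

\end{document}
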